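\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[Shifted partials of iterated matrix multiplication]{Shifted partial derivatives of iterated matrix multiplication and a theorem of Gesmundo and Landsberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

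\begin{document}

\begin{abstract}
Gesmundo and Landsberg's no-go theorem says that shifted partial derivatives do not separate the $m\times m$ permanent from the trace of a product of $m$ generic $n\times n$ matrices once $n>m^5$. We give a short proof from Schur's lemma and semicontinuity of rank, with one construction for all orders of differentiation and all shifts. It applies to every form of degree $m$ in $m^2$ variables and needs only $n\geq m^2+m^4\ln m$. It also closes a gap in the original treatment of large shifts.
\end{abstract}

\maketitle

\section{Introduction}

Write $S^d\C^N$ for the space of complex forms of degree $d$ in $N$ variables. For two spaces of polynomials $E$ and $F$, write $EF$ for the span of all products of an element of $E$ and an element of $F$. Given $p\in S^d\C^N$, let $\partial^{=e}p$ be the span of its partial derivatives of order $e$. Its space of \emph{shifted partial derivatives} of order $e$ and shift $\tau$ is
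\[
\langle\partial^{=e}p\rangle_{=\tau}=(\partial^{=e}p)\,S^\tau\C^N .
\]
The dimension of this space cannot increase under a linear substitution of the variables. So one can show that $p$ is not a specialization of $q$ by finding $e$ and $\tau$ for which the dimension is larger for $p$ than for $q$.

This method is due to Kayal \cite{Kay}, and Gupta, Kamath, Kayal and Saptharishi \cite{GKKS} obtained strong depth four lower bounds from it. Efremenko, Landsberg, Schenck and Weyman \cite{ELSW} showed that it gives at best a quadratic separation of the padded permanent from the determinant. Their argument relies on the padding, and Mulmuley asked what happens without it. The question can be posed with the following polynomial, whose specializations describe homogeneous algebraic branching programs \cite{Nis}.

\begin{definition}
Let $X_1,\dots,X_m$ be $n\times n$ matrices whose $mn^2$ entries are independent variables. The \emph{iterated matrix multiplication} polynomial is
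\[
\IMM^m_n=\trace(X_1\cdots X_m)\in S^m\C^{mn^2}.
\]
\end{definition}

The answer of Gesmundo and Landsberg \cite{GL} is that for $n>m^5$ no choice of $e$ and $\tau$ separates the permanent $\perm_m$ from $\IMM^m_n$. We prove this in the following form.

\begin{theorem}\label{thm:main}
Let $m,M\geq1$ and $n\geq M+M^2\ln m$. Fix any linear inclusion $\C^M\subseteq\C^{mn^2}$ and any $p\in S^m\C^M$. Then for all $e,\tau\geq0$,
\[
\dim\langle\partial^{=e}p\rangle_{=\tau}\leq\dim\langle\partial^{=e}\IMM^m_n\rangle_{=\tau},
\]
where both spaces are formed in all $mn^2$ variables. In particular, this holds for $p=\perm_m$ whenever $n\geq m^5$.
\end{theorem}

The last assertion is the case $M=m^2$, since $m^2+m^4\ln m\leq m^4(1+\ln m)\leq m^5$.

The idea is to differentiate $\IMM^m_n$ first and to specialize afterwards. Taking $e$ derivatives cuts the matrix product into $e$ independent blocks. Each block can be specialized so that multiplication by its entries carries the forms of one degree in $M$ variables onto the forms of a higher degree. This multiplies the dimension by at least $M$, unless the available degree runs out. Since $p$ has at most $M^e$ derivatives of order $e$, it cannot do better.

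\subsection*{Related work}
The argument in \cite{GL} divides the pairs $(e,\tau)$ into three regions. In two of them it specializes $\IMM^m_n$ to a power of a quadric, multiplied by a linear form if $m$ is odd. It then uses Reznick's theorem on the derivatives of such powers \cite{Rez}, an odd-degree analogue proved with Specht modules, Macaulay's theorem on the growth of ideals, and binomial estimates. In the third region it specializes to a power sum; Remark~\ref{rmk:gap} explains why that step is insufficient. The proof below needs neither the division into regions nor any of these results.

Several of its ingredients are known. Cutting a matrix product by differentiation is a standard device; see Nisan and Wigderson \cite{NW} and Fournier, Limaye, Malod and Srinivasan \cite{FLMS}. The two trivial upper bounds that we use for $p$ appear in \cite{ELSW,GL}, and the ideal of pure powers of the variables appears in \cite{GL}. The averaging step in Lemma~\ref{lem:span}, which we prove in full, is a case of an inequality for irreducible representations of compact groups, for which see Jezernik and \v{S}penko \cite[Thm.~2.2]{JS}. Vrana and Zuiddam \cite[\S3.2]{VZ} give a version for finite groups, together with the resulting logarithmic bound on the number of translates of a subspace needed to span. Irreducibility was applied to ideals of general forms by Nenashev \cite{Nen} and by Blomenhofer and Casarotti \cite{BC}. The contribution here is the way these ingredients are combined in Proposition~\ref{prop:growth}.

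\section{Two lemmas}

From now on $m,M,n$ are as in Theorem~\ref{thm:main} and $N=mn^2$. Extend a basis $x_1,\dots,x_M$ of $\C^M$ to a basis $x_1,\dots,x_N$ of $\C^N$, and put
\[
R_j=S^j\C^N,\qquad S_j=S^j\C^M\subseteq R_j,\qquad s_j=\dim S_j .
\]
The sequence $s_j$ is nondecreasing. A \emph{substitution} is a linear map $\varphi:R_1\to S_1$, extended multiplicatively to polynomials. The entries of $X_1,\dots,X_m$ are also a basis of $R_1$, so a substitution may send these matrices to arbitrary \emph{linear matrices}, meaning $n\times n$ matrices with entries in $S_1$. We write $\langle B\rangle$ for the span of the entries of a matrix $B$. An empty product of matrices is the identity.

The first lemma uses the classical fact that each $S_j$ is an irreducible representation of the unitary group $\mathrm U(M)$; see, e.g., \cite{FH}.

\begin{lemma}\label{lem:span}
Let $j\geq0$ and $0\leq a<m$. If $s_{j+a}\leq Ms_j$, then there are $\ell_1,\dots,\ell_n\in S_1$ such that
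\[
\ell_1^aS_j+\dots+\ell_n^aS_j=S_{j+a}.
\]
\end{lemma}

\begin{proof}
Give $S_{j+a}$ a $\mathrm U(M)$-invariant Hermitian inner product. For $g\in\mathrm U(M)$, let $P_g$ be the orthogonal projection onto $g(x_1^aS_j)=(gx_1)^aS_j$. The Haar average of $P_g=gP_{\Id}g^{-1}$ commutes with $\mathrm U(M)$ and has trace $s_j$. By Schur's lemma it equals $(s_j/s_{j+a})\Id$.

Let $T\subseteq S_{j+a}$ be a subspace of codimension $c$, and let $Q$ be the orthogonal projection with kernel $T$. The real numbers $\trace(QP_g)$ have average $cs_j/s_{j+a}\geq c/M$, so one of them is at least $c/M$. Take this $g$ and put $\ell=gx_1$. The eigenvalues of $QP_g$ have modulus at most $1$, and therefore
\[
\dim(T+\ell^aS_j)-\dim T=\rank(QP_g)\geq\trace(QP_g)\geq c/M .
\]
Thus $T+\ell^aS_j$ has codimension at most $(1-1/M)c$.

Now start with $\ell_1=x_1,\dots,\ell_M=x_M$. The space $x_1^aS_j+\dots+x_M^aS_j$ contains every monomial of $S_{j+a}$ with some exponent at least $a$, so its codimension is at most $a^M$. Choose $\ell_{M+1},\dots,\ell_n$ one at a time as above. Since $n-M\geq M^2\ln m$, the final codimension is at most
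\[
a^M(1-1/M)^{n-M}\leq a^M\exp(-M\ln m)=(a/m)^M<1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Let $1\leq e\leq m$ and $W=\partial^{=e}\IMM^m_n$. Write $m-e=k+d_1+\dots+d_e$ with integers $k,d_i\geq0$, and let $B_i$ be a product of $d_i$ linear matrices. Then some substitution $\varphi$ satisfies
\[
\varphi(W)\supseteq x_1^k\,\langle B_1\rangle\cdots\langle B_e\rangle .
\]
\end{lemma}

\begin{proof}
After multiplying $B_1$ by $k$ copies of $x_1\Id$, we may assume $k=0$. Group the factors as
\[
X_1\cdots X_m=Y_1Z_1\,Y_2Z_2\cdots Y_eZ_e ,
\]
where $Y_i$ is a single factor and $Z_i$ is the product of the next $d_i$ factors. With the convention $c_0=c_e$,
\[
\IMM^m_n=\sum_{b,c\in\{1,\dots,n\}^e}\ \prod_{i=1}^e(Y_i)_{c_{i-1},b_i}\,(Z_i)_{b_i,c_i}.
\]
The $e$ variables $(Y_i)_{c_{i-1},b_i}$ determine $b$ and $c$, and they occur in none of $Z_1,\dots,Z_e$. Differentiating with respect to them shows that $\prod_i(Z_i)_{b_i,c_i}\in W$ for all $b$ and $c$. Let $\varphi$ send the factors of $Z_i$ to those of $B_i$, and each $Y_i$ to zero.
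\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first work in the $M$ variables of $p$.

\begin{proposition}\label{prop:growth}
Let $1\leq e\leq m$ and $W=\partial^{=e}\IMM^m_n$. For every $\tau\geq0$ there is a substitution $\varphi$ with
\[
\dim\varphi(W)S_\tau\geq\min\{M^es_\tau,\ s_{m-e+\tau}\}.
\]
\end{proposition}

\begin{proof}
Put $D=m-e+\tau$. For $0\leq i\leq e$, let $t_i=\min\{M^is_\tau,s_D\}$, and let $j_i$ be the least integer $j\geq\tau$ with $s_j\geq t_i$. Then $\tau=j_0\leq j_1\leq\dots\leq j_e\leq D$. For $1\leq i\leq e$ we construct a product $B_i$ of $d_i=j_i-j_{i-1}$ linear matrices such that
\begin{equation}\label{eq:step}
\langle B_i\rangle S_{j_{i-1}}=S_{j_i}.
\end{equation}
If $d_i=0$, take $B_i=\Id$. Otherwise the minimality of $j_i$ gives
\[
s_{j_i-1}<t_i\leq Mt_{i-1}\leq Ms_{j_{i-1}},
\]
so Lemma~\ref{lem:span} applies with $j=j_{i-1}$ and $a=d_i-1<m$. With the linear forms it provides, put
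\[
B_i=\diag(\ell_1,\dots,\ell_n)^a\,L ,
\]
where every row of $L$ is $(x_1,\dots,x_M,0,\dots,0)$. The space $\langle B_i\rangle$ is spanned by the products $\ell_b^ax_c$ with $b\leq n$ and $c\leq M$. Hence $\langle B_i\rangle S_j=S_1S_{j+a}=S_{j+a+1}$, which is \eqref{eq:step}.

By Lemma~\ref{lem:cut} and \eqref{eq:step}, some substitution $\varphi$ satisfies
\[
\varphi(W)S_\tau\supseteq x_1^{D-j_e}\langle B_1\rangle\cdots\langle B_e\rangle S_{j_0}=x_1^{D-j_e}S_{j_e}.
\]
The last space has dimension $s_{j_e}\geq t_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $e>m$, both sides vanish. If $e=0$, the right side is $\dim R_\tau$ and the left side is no larger. So let $1\leq e\leq m$, and put $U=\partial^{=e}p$ and $W=\partial^{=e}\IMM^m_n$.

As $p$ involves only $M$ variables, $U\subseteq S_{m-e}$ and $\dim U\leq M^e$. Hence $\dim US_j\leq\min\{M^es_j,s_{m-e+j}\}$ for every $j\geq 0$. By Proposition~\ref{prop:growth}, for each $j$ there is a substitution $\varphi$ with
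\begin{equation}\label{eq:small}
\dim US_j\leq\dim\varphi(W)S_j .
\end{equation}
The right side is the rank of the map $w\otimes h\mapsto\varphi(w)h$ on $W\otimes S_j$, whose matrix depends polynomially on $\varphi$. So \eqref{eq:small} holds on a nonempty Zariski open subset of the vector space $\Hom(R_1,S_1)$. Finitely many such subsets have a common point, and we fix one $\varphi$ satisfying \eqref{eq:small} for all $j=0,\dots,\tau$.

For any subspace $E\subseteq S_{m-e}$ we have
\begin{equation}\label{eq:extend}
ER_\tau=\bigoplus_\mu\mu\,ES_{\tau-\deg\mu},
\end{equation}
where $\mu$ runs over the monomials of degree at most $\tau$ in $x_{M+1},\dots,x_N$. Taking $E=U$ and $E=\varphi(W)$ gives the first inequality in
\[
\dim UR_\tau\leq\dim\varphi(W)R_\tau\leq\dim WR_\tau .
\]
For the second, regard $\varphi$ as an endomorphism of $R_1$. It is a limit of invertible maps $g$, and for these $g(W)R_\tau=g(WR_\tau)$ has the same dimension as $WR_\tau$. This dimension is again a matrix rank, so it cannot increase in the limit.
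\end{proof}

\begin{remark}\label{rmk:gap}
Formula \eqref{eq:extend} involves every shift $j\leq\tau$, so a comparison in $M$ variables at the single shift $\tau$ does not carry over to $N$ variables. This affects Case~3 in \S4 of the arXiv version of \cite{GL}. There $e<m/2$ and $\tau>m^3$, and the permanent is compared in $m^2$ variables with the power sum $q=y_1^m+\dots+y_{m^2}^m$. In $N$ variables the inequality can go the other way.

Indeed, let $m\geq5$, $n>m^5$, $e=2$ and $\tau\leq N/(2m^2)$. For instance $\tau=m^4$ is allowed, and it is covered only by Case~3. We have $\dim\partial^{=2}q=m^2$ and $\dim\partial^{=2}\perm_m=\binom m2^2\geq4m^2$. Keeping only the terms of \eqref{eq:extend} with $\deg\mu=\tau$ gives
\begin{align*}
\dim\langle\partial^{=2}\perm_m\rangle_{=\tau}
&\geq4m^2\binom{N-m^2+\tau-1}{\tau}
=4m^2\dim R_\tau\prod_{i=0}^{\tau-1}\Bigl(1-\frac{m^2}{N+i}\Bigr)\\
&\geq2m^2\dim R_\tau>\dim\langle\partial^{=2}q\rangle_{=\tau},
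\end{align*}
because the product is at least $1-\tau m^2/N\geq1/2$. So this specialization cannot settle that range. By Theorem~\ref{thm:main}, the no-go theorem of \cite{GL} is nevertheless true as stated.
\end{remark}

The proof of Theorem~\ref{thm:main} uses nothing about the permanent except its degree and its number of variables.

\begin{question}
How fast does the least $n$ for which the conclusion of Theorem~\ref{thm:main} holds for $\perm_m$ grow with $m$? Is it smaller than for a general form in $S^m\C^{m^2}$?
\end{question}

\end{document}
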